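\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{paralist}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatedMain}{Theorem~\ref{thm:polytope}}
\newtheorem*{restatedCard}{Theorem~\ref{thm:cardinality}}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\opt}{\mathtt{opt}}

\newcommand{\MainStatement}{%
Let $f\colon 2^\cN \to \bR^+$ be non-negative, symmetric and submodular, let
$\cP \subseteq [0,1]^\cN$ be a down-monotone solvable polytope, and let $T \geq 0$. In time
polynomial in $n$ and $T$ one can find a vector $x \in [0,1/2]^\cN$ such that
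\[
  F(x) \geq (1 - o(1)) \cdot \half [1 - e^{-2T}] \cdot \max\{F(y) : y \in \cP\} \enspace,
\]
and the following properties hold.
\begin{compactenum}[(a)]
  \item $x \in T \cdot \cP$.
  \item Suppose that $d = d(\cP)$ is positive. If $1 - e^{-2Td} \leq 2d$, then $x \in \cP$. In
  particular, $x \in \cP$ when $T \leq T_\cP = -\ln(1 - d + n^{-4})/d$.
\end{compactenum}}

\newcommand{\CardStatement}{%
For a non-negative symmetric submodular function $f\colon 2^\cN \to \bR^+$ and an integer
$1 \leq k \leq n/2$, the problems $\max\{f(S) : |S| = k\}$ and $\max\{f(S) : |S| = n - k\}$ have
polynomial time randomized algorithms with approximation ratio
$\half[1 - (1 - 2k/n)^{n/k}] - o(1)$.}

\title{\textbf{Maximizing Symmetric Submodular Functions\\ Inside the Half Cube}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman showed that, for a non-negative symmetric submodular function and a down-monotone solvable
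polytope, a continuous greedy algorithm with stopping time $T$ finds a fractional solution worth a
fraction $\half[1 - e^{-2T}] - o(1)$ of the optimum. His algorithm prunes its solution after every
step, and the later analyses of this ratio that we know of rely on pruning as well. We give a short,
self-contained proof that needs no pruning. It rests on one observation: the multilinear extension
of a symmetric submodular function is monotone on the half cube $[0,1/2]^\cN$. Inside the half cube,
the usual argument for monotone objectives applies.

The proof gives somewhat more than the original theorem. It compares against the fractional optimum,
and it guarantees feasibility for a wider range of stopping times. As a corollary, we get a ratio of
$\half[1 - (1 - 2k/n)^{n/k}] - o(1)$ for choosing exactly $k \leq n/2$ out of $n$ elements, which
improves on Feldman's ratio for this problem and needs no separate algorithm.
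\end{abstract}

\noindent \textbf{Keywords:} Symmetric submodular functions, measured continuous greedy,
cardinality constraint

\section{Introduction} \label{sec:introduction}

The cut function of an undirected graph is submodular, and it gives a set and its complement the
same value. Functions with these two properties are called symmetric submodular
functions.\footnote{Formally, $f\colon 2^\cN \to \bR$ is \emph{submodular} if
$f(A \cup B) + f(A \cap B) \leq f(A) + f(B)$ for all $A, B \subseteq \cN$, and \emph{symmetric} if
$f(A) = f(\cN \setminus A)$ for all $A \subseteq \cN$.} Such a function is monotone only if it is
constant, so the classical theory of monotone submodular maximization does not seem to apply to it.
In this work we show that it does apply, after a rescaling.

Let $\cN$ be a ground set of $n$ elements. For $x \in [0,1]^\cN$, let $\cR(x)$ be the random set
that includes the elements independently, each element $u$ with probability $x_u$. The
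\emph{multilinear extension} of $f$ is $F(x) = \bE[f(\cR(x))]$. The main result of
Feldman~\cite{F17} concerns the maximization of $F$ over a down-monotone solvable
polytope\footnote{A non-empty polytope $\cP \subseteq [0,1]^\cN$ is \emph{down-monotone} if it
contains every non-negative vector lying below one of its points, and \emph{solvable} if linear
functions can be maximized over it efficiently.} $\cP$. It involves the \emph{density} $d(\cP)$,
which is the largest $d$ for which $(d, d, \dotsc, d) \in \cP$.\footnote{This agrees with the
definition in~\cite{F17,FNS11}. If $\cP$ consists of the non-negative solutions of the inequalities
$\sum_u a_{i,u} x_u \leq b_i$, whose coefficients are non-negative, then the largest such $d$ is
$\min_i b_i / \sum_u a_{i,u}$.} We give a new proof of this result, in the following slightly
stronger form.

\begin{theorem} \label{thm:polytope}
\MainStatement
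\end{theorem}

Theorem~1.1 of~\cite{F17} follows by taking $T$ to be a constant, restricting the maximum to the
integral points of $\cP$, and keeping only the last sentence of property~(b). For $T = 1$ the output
belongs to $\cP$, and the ratio is $\half[1 - e^{-2}] - o(1) \approx 0.432$.

Feldman also studied the constraint $|S| = k$, which is not down-monotone. By running two
synchronized copies of his algorithm, he obtained the ratio $\half[1 - (1 - k/n)^{2n/k}] - o(1)$ for
$k \leq n/2$. We deduce the following directly from Theorem~\ref{thm:polytope}.

\begin{theorem} \label{thm:cardinality}
\CardStatement
\end{theorem}

Since $1 - 2k/n < (1 - k/n)^2$, this ratio is the better of the two. For example, when $k = n/4$ it
is about $0.469$ rather than $0.450$.

\subsection{Our Techniques}

A greedy analysis has to show that adding an optimal solution to the current solution $x$ yields a
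valuable vector. For a symmetric objective, Feldman~\cite{F17} proves this under the condition that
no vector below $x$ is more valuable than $x$. He enforces the condition with a pruning loop that
resets coordinates having negative partial derivatives, and then analyzes this loop.

Our starting point is that $F$ is monotone on the whole of $[0,1/2]^\cN$. Symmetry makes the
gradient of $F$ vanish at the center of the cube, and submodularity makes the gradient at least as
large everywhere below the center. Consequently, $g(S) = F(\half \one_S)$ is a \emph{monotone}
submodular function. It satisfies $g \geq f/2$, and its multilinear extension is $y \mapsto F(y/2)$.
We run the measured continuous greedy algorithm on $g$ for time $2T$, and halve the result. This
explains the ratio: $1 - e^{-2T}$ is the guarantee for a monotone objective at time $2T$, and $\half$
is the loss in passing from $f$ to $g$.

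We write the proof directly in terms of $F$, and use no earlier result as a black box. Besides the
pruning loop and the lemmata that serve it, two further parts of the proof in~\cite{F17} become
unnecessary.
\begin{itemize}
  \item Monotonicity makes the discretization error multiplicative. Thus, we need no second-order
  estimate for $F$, and no preprocessing to relate its error term to the optimum.
  \item The output has a closed form: it is obtained by applying one concave function to every
  coordinate of a point of $\cP$. Properties~(a) and~(b), for which~\cite{F17} imports a lemma
  from~\cite{FNS11}, follow by drawing two tangents to this function.
\end{itemize}

\subsection{Related Work}

The continuous greedy algorithm is due to Calinescu et al.~\cite{CCPV11}. Its measured variant, and
the use of density to run it past time $1$, are due to Feldman et al.~\cite{FNS11}. Our algorithm is
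a rescaling of the latter. The way we bound the gain of a step, by viewing the step as a random set
and keeping only the outcomes of size one, is taken from~\cite{CCPV11}. The inequality
$F(\half \one_S) \geq f(S)/2$ goes back to Feige et al.~\cite{FMV11}, and confining the search to a
box $[0,t]^\cN$ is a familiar device for non-monotone objectives~\cite{CVZ14,V13}. Our contribution
is the use of monotonicity on the half cube. This fact is elementary and may well have been noticed
before, but we have not seen it applied to the present problem.

Two later works derive the ratio $\half[1 - e^{-2}]$. Wan et al.~\cite{WZSZ24} give a discrete
version of Feldman's argument, which yields deterministic algorithms for cardinality and knapsack
constraints. Chen and Kuhnle~\cite{CK26} recover the ratio for a cardinality constraint from a
generalized notion of curvature, and also give a fractional version of their method. Both works
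prune after every step. Closer in spirit to our approach, Amanatidis et al.~\cite{ABM17} use local
search to split the ground set into two parts on which $f$ is almost monotone, and obtain the smaller
ratio $\half[1 - e^{-1}]$ for a knapsack constraint.

The constant $0.432$ is no longer the best known for $T = 1$. A recent line of work on general
non-negative submodular functions, culminating in the preprint of Chen et al.~\cite{CGLSZ26}, places
the optimal ratio for down-monotone constraints between $0.464$ and $0.471$. These results are
considerably more involved. They also do not subsume Theorem~\ref{thm:polytope}, whose guarantee
tends to $1/2$ as $T$ grows, with a feasible output when $d(\cP) \geq 1/2$.

\section{Preliminaries} \label{sec:preliminaries}

Throughout, $f$ is non-negative, symmetric and submodular. We write $\one_S$ for the characteristic
vector of a set $S$, abbreviate $\one_{\{u\}}$ to $\one_u$, and use $S + u$ and $S - u$ for
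$S \cup \{u\}$ and $S \setminus \{u\}$. Vectors are compared coordinate-wise, $x \vee y$ is their
coordinate-wise maximum, and $|x| = \sum_{u} x_u$. The \emph{half cube} is $\cH = [0,1/2]^\cN$.

As in~\cite{F17}, the main text assumes that $F$ can be evaluated exactly. The algorithm of
Theorem~\ref{thm:polytope} is then deterministic. If only a value oracle for $f$ is available, the
usual sampling gives the same theorem with high probability. For completeness, we prove this in
Appendix~\ref{app:sampling}.

The first lemma is standard, and does not use symmetry.

\begin{lemma} \label{lem:concave}
If $x \leq y$ are vectors in $[0,1]^\cN$, then $\nabla F(x) \geq \nabla F(y)$, and $F$ is concave on
the segment from $x$ to $y$.
\end{lemma}
\begin{proof}
Since $F$ is affine in each coordinate, $\partial_u F(x) = \bE[f(\cR(x) + u) - f(\cR(x) - u)]$. We
can couple the random sets so that $\cR(x) \subseteq \cR(y)$, and then submodularity gives
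$\partial_u F(x) \geq \partial_u F(y)$. It follows that the derivative along the segment,
$(y - x) \cdot \nabla F(x + t(y - x))$, is non-increasing in $t$.
\end{proof}

The second lemma is the only place where the main proof uses symmetry.

\begin{lemma} \label{lem:monotone}
If $x \leq y$ are vectors in $\cH$, then $F(x) \leq F(y)$.
\end{lemma}
\begin{proof}
The complement of $\cR(x)$ is distributed like $\cR(\one_\cN - x)$, and so $F(x) = F(\one_\cN - x)$
on $[0,1]^\cN$. Differentiating this identity at $\half \one_\cN$ shows that
$\nabla F(\half \one_\cN) = 0$. By Lemma~\ref{lem:concave}, $\nabla F \geq 0$ on all of $\cH$.
\end{proof}

\section{Measured Continuous Greedy in the Half Cube} \label{sec:greedy}

This section contains the proof of Theorem~\ref{thm:polytope}.

\begin{restatedMain}
\MainStatement
\end{restatedMain}

For $T = 0$ we output the zero vector, so assume that $T > 0$. Let
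$\opt = \max\{F(y) : y \in \cP\}$ and $c = 1 - 1/n$. We use Algorithm~\ref{alg:half}, which moves
each coordinate from $0$ towards $1/2$. All its iterates lie in $\cH$, and its step size obeys
$\delta \leq n^{-2}$.

\begin{algorithm}[!ht]
\caption{\textsf{Half Cube Greedy}$(f, \cP, T)$} \label{alg:half}
\DontPrintSemicolon
Set $\ell \gets \lceil 2Tn^2 \rceil$, $\delta \gets 2T/\ell$ and $x(0) \gets \one_\varnothing$.\\
\For{$i = 0$ \KwTo $\ell - 1$}
{
  \lForEach{$u \in \cN$}{$w_u(i) \gets F(x(i) \vee \half \one_u) - F(x(i))$.}
  Choose $I(i) \in \cP$ with the largest value of $w(i) \cdot I(i)$.\\
  \lForEach{$u \in \cN$}{$x_u(i+1) \gets \half - (\half - x_u(i)) \cdot e^{-\delta I_u(i)}$.}
}
\Return{$x(\ell)$}.
\end{algorithm}

The next two lemmata deal with a single iteration, so we drop the index $i$ and write $x'$ for
$x(i+1)$. The first shows that the chosen direction has a large weight.

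\begin{lemma} \label{lem:direction}
In every iteration, $w \cdot I \geq \opt/2 - F(x)$.
\end{lemma}
\begin{proof}
Choose $o \in \cP$ with $F(o) = \opt$, and define $y$ by $y_u = x_u + o_u(\half - x_u)$. Then
$y \in \cH$, $y \geq x$ and $y \geq o/2$. By multilinearity, $w_u = (\half - x_u) \cdot \partial_u F(x)$.
Hence,
\[
  w \cdot I \geq w \cdot o = (y - x) \cdot \nabla F(x)
  \geq F(y) - F(x) \geq F(o/2) - F(x) \geq F(o)/2 - F(x) \enspace.
\]
The last three inequalities use, in this order, concavity between $x$ and $y$
(Lemma~\ref{lem:concave}), monotonicity (Lemma~\ref{lem:monotone}), and concavity between
$\one_\varnothing$ and $o$ together with $F(\one_\varnothing) \geq 0$.
\end{proof}

The second shows that the step gains almost all of its first-order value.

\begin{lemma} \label{lem:step}
In every iteration, $F(x') - F(x) \geq c\delta \cdot (w \cdot I)$.
\end{lemma}
\begin{proof}
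Let $Q$ include the elements independently, each $u$ with probability $1 - e^{-\delta I_u}$. The
random vector $x \vee \half \one_Q$ has independent coordinates and mean $x'$. Since $F$ is
multilinear,
\[
  F(x') - F(x) = \bE[F(x \vee \half \one_Q) - F(x)] \geq \sum_{u \in \cN} \Pr[Q = \{u\}] \cdot w_u \enspace,
\]
where the inequality holds because, by Lemma~\ref{lem:monotone}, every outcome of $Q$ contributes a
non-negative amount. For the same reason $w_u \geq 0$, and it remains to note that
\[
  \Pr[Q = \{u\}] = (e^{\delta I_u} - 1) \cdot e^{-\delta |I|}
  \geq \delta I_u \cdot (1 - \delta n) \geq c\delta I_u \enspace. \qedhere
\]
\end{proof}

\begin{corollary} \label{cor:ratio}
$F(x(\ell)) \geq c \cdot \half[1 - e^{-2T}] \cdot \opt$.
\end{corollary}
\begin{proof}
By Lemmata~\ref{lem:direction} and~\ref{lem:step},
$\opt/2 - F(x(i+1)) \leq (1 - c\delta)[\opt/2 - F(x(i))]$. Since $F(x(0)) \geq 0$ and
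$0 \leq 1 - c\delta \leq e^{-c\delta}$, we get $\opt/2 - F(x(\ell)) \leq e^{-2cT} \cdot \opt/2$.
Finally, $1 - e^{-2cT} \geq c[1 - e^{-2T}]$ by the concavity of $t \mapsto 1 - e^{-t}$.
\end{proof}

This is the approximation ratio of Theorem~\ref{thm:polytope}. The following lemma completes the
proof of the theorem.

\begin{lemma} \label{lem:feasible}
The output $x = x(\ell)$ has properties (a) and (b).
\end{lemma}
\begin{proof}
Let $z \in \cP$ be the average of $I(0), \dotsc, I(\ell - 1)$. Unrolling the update rule gives
\[
  x_u = \varphi(z_u) \enspace, \qquad \text{where} \quad \varphi(s) = \half[1 - e^{-2Ts}] \enspace.
\]
The function $\varphi$ is concave, and thus lies below its tangents. The tangent at $0$ gives
$x \leq Tz$, and (a) follows since $\cP$ is down-monotone.

The hypothesis of (b) says that $\varphi(d) \leq d$. The tangent at $d$, whose slope is
$\lambda = \varphi'(d) \geq 0$, therefore gives $\varphi(s) \leq \lambda s + (1 - \lambda)d$ for every
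$s$. Setting $s = 0$ shows that $\lambda \leq 1$. Hence,
\[
  x \leq \lambda z + (1 - \lambda) \cdot d\one_\cN \in \cP \enspace,
\]
and so $x \in \cP$. Lastly, $T \leq T_\cP$ implies $1 - e^{-Td} \leq d$, and then
$1 - e^{-2Td} = (1 - e^{-Td})(1 + e^{-Td}) \leq 2d$.
\end{proof}

\section{Equality Cardinality Constraints} \label{sec:cardinality}

We now derive Theorem~\ref{thm:cardinality}. The point is that a solution which is too small can be
padded inside the half cube at no loss.

\begin{restatedCard}
\CardStatement
\end{restatedCard}
\begin{proof}
The two problems are equivalent under complementation, so consider the first. Apply
Theorem~\ref{thm:polytope} to $\cP = \{y \in [0,1]^\cN : |y| \leq k\}$, whose density is $d = k/n$.
If $d < 1/2$, take $T = -\ln(1 - 2d)/(2d)$, which is at most $1/(1 - 2d) \leq n$. If $d = 1/2$, take
$T = n$. In both cases $1 - e^{-2Td} \leq 2d$ and $e^{-2T} \leq (1 - 2d)^{1/d} + o(1)$. Thus, we get a
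vector $x \in \cH$ with $|x| \leq k$ that achieves the required ratio. Since $k \leq n/2$, we can
raise coordinates of $x$, staying in $\cH$, until $|x| = k$. By Lemma~\ref{lem:monotone}, this does
not decrease $F(x)$.

It remains to apply pipage rounding~\cite{AS04,CCPV11}, which we recall. While $x$ is not integral,
it has two fractional coordinates $u$ and $v$, because $|x|$ is an integer. The function
$t \mapsto F(x + t(\one_u - \one_v))$ is convex, as its second derivative is
$-2\partial_u \partial_v F \geq 0$. Move $x$ to one of the two points at which this line leaves
$[0,1]^\cN$, chosen at random so that the expected move is zero. This preserves $|x|$, makes another
coordinate integral, and does not decrease the expectation of $F(x)$. After at most $n$ moves, $x$ is
the characteristic vector of a set of size $k$.
\end{proof}

\appendix
\section{Implementation with a Value Oracle} \label{app:sampling}

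Here we assume only an oracle that returns $f(S)$ for a given set $S$. We use Hoeffding's
inequality~\cite{H63}: the average of $K$ independent samples of a random variable with values in
$[-m, m]$ differs from its mean by more than $\eta m$ with probability at most $2e^{-K\eta^2/2}$.

\begin{lemma}
Algorithm~\ref{alg:half} can be implemented with a number of value oracle queries polynomial in $n$
and $T$, so that its output always has properties (a) and (b), and with probability at least
$1 - e^{-n}$ has value at least $c^2 \cdot \half[1 - e^{-2T}] \cdot \opt$.
\end{lemma}
\begin{proof}
Let $m_u = f(\{u\}) - f(\varnothing)$. By symmetry and submodularity, every set $S$ obeys
\[
  -m_u = f(\cN) - f(\cN - u) \leq f(S + u) - f(S - u) \leq m_u \enspace.
\]
Consider the random variable that equals $f(\cR(x) + u) - f(\cR(x) - u)$ with probability
$\half - x_u$ (decided independently of $\cR(x)$), and is $0$ otherwise. Its values lie in
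$[-m_u, m_u]$, and its mean is $w_u$. Set $\eta = 1/(4n^2)$ and
$K = \lceil 2\eta^{-2}(n + \ln(2n\ell)) \rceil$. In each iteration, let $\tilde{w}_u$ be the average
of $K$ fresh samples of this variable minus $\eta m_u$, and choose $I \in \cP$ to maximize
$\tilde{w} \cdot I$.

Lemmata~\ref{lem:step} and~\ref{lem:feasible} hold for every choice of directions in $\cP$, so only
Lemma~\ref{lem:direction} is affected. By Hoeffding's inequality and the union bound, with
probability at least $1 - e^{-n}$ all $n\ell$ estimates obey
$w_u - 2\eta m_u \leq \tilde{w}_u \leq w_u$. Let $o$ be the optimal point used in the proof of
Lemma~\ref{lem:direction}. Since $o_u \one_u \in \cP$, we have
$o_u m_u = F(o_u \one_u) - f(\varnothing) \leq \opt$. That proof shows that
$w \cdot o \geq \opt/2 - F(x)$, and therefore,
\[
  w \cdot I \geq \tilde{w} \cdot I \geq \tilde{w} \cdot o
  \geq w \cdot o - 2\eta n \cdot \opt \geq c \cdot \opt/2 - F(x) \enspace.
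\]
The proof of Corollary~\ref{cor:ratio} now applies with $c \cdot \opt$ in place of $\opt$.
\end{proof}

Exact exponentials are not needed either. The iterates are determined by the sums of the directions,
and this implementation uses them only as biases of coins, whose digits can be computed on demand.
The output $x$ may be rounded to any rational vector between $cx$ and $x$. This preserves (a) and (b)
by down-monotonicity, and loses at most another factor of $c$ by Lemmata~\ref{lem:concave}
and~\ref{lem:monotone}.

\end{document}
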